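# Odd Double Affine Hecke Algebras: Wreath Products and Centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the odd double affine Hecke algebra (DaHa) of Khongsap and Wang, with its PBW property, from classical Weyl groups to wreath products and to all groups $G(m,p,n)$. For classical Weyl groups we determine the whole even center and the exact parameters for which it is smooth. In type $A_{n-1}$ the center is a flat deformation of the $n$th symmetric power of the plane. For $n\ge2$ it is smooth if and only if $u\neq0$ and $t/u\notin\{0,\pm1,\dots,\pm(n-2)\}$. In that case we also classify the simple modules of maximal dimension.

*Mathematics Subject Classification:* 20C08

## 1. Introduction

**1.1.** When its Planck constant vanishes, a rational Cherednik algebra is finite over its center. Etingof and Ginzburg [EG] showed that this center deforms the full ring of diagonal invariants. For the symmetric group and nonzero coupling, they identified its spectrum with the smooth Calogero–Moser space and so classified the simple modules.

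Continuing a program begun in [Wa], Khongsap and Wang [KW] attached to each classical Weyl group $W$ three Morita superequivalent algebras $\mathbb H^{cc}_W$, $\mathbb H^{-c}_W$ and $\mathbb H_W$. The last one, the odd DaHa, has a PBW decomposition
$$\mathbb H_W\cong\mathcal C[\xi_1,\dots,\xi_n]\otimes\mathbb CW\otimes\mathcal C[\eta_1,\dots,\eta_n]$$
with skew-polynomial outer factors. Using Dunkl operators, they proved that the $W$-invariant polynomials in the $\xi_i^2$, and those in the $\eta_i^2$, are central. They also showed by an example that the center is larger.

Bazlov and Berenstein [BB] constructed braided Cherednik algebras with anticommuting generators for $G(m,p,n)$ with $m$ even. These were studied cohomologically in [NW] and identified with cocycle twists of rational Cherednik algebras in [BBJM] (see also [BJ]). The center of an untwisted graded Hecke algebra is treated in [Ge]. To our knowledge, neither the center of $\mathbb H_W$ nor its smoothness has been determined.

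**1.2.** We strengthen the results of [KW] in two ways. First, we define an odd DaHa, and prove its PBW property, for the wreath products of any finite group acting orthogonally on a plane. For diagonal actions, which cover all $G(m,p,n)$, we extend the Morita superequivalence. We also extend the Dunkl formula and the finiteness over the center, under a condition on the parameters which is empty for odd $m$. An extension to $G(m,p,n)$ was suggested in [KW, Remark 5.2].

Our principal result concerns the algebras of [KW] themselves. Let $\mathbb H$ be the odd DaHa of type $A_{n-1}$, $n\ge2$, with parameters $t,u$ and center $Z$. We give explicit generators of $Z$ and prove that, for all parameters,
$$\operatorname{gr}Z=\mathbb C[\xi_1^2,\dots,\xi_n^2,\eta_1^2,\dots,\eta_n^2]^{S_n}.$$
Thus $Z$ has rank $n!$ over the subalgebra found in [KW]. We then prove
$$\operatorname{Spec}Z\text{ is smooth}\iff\mathbb H\text{ is projective over }Z\iff u\prod_{k=-(n-2)}^{n-2}(t-ku)\ne0 .$$
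In the smooth case, the simple modules of the maximal dimension $2^nn!$ are parametrized by the complement of an explicit hypersurface in $\operatorname{Spec}Z$. The centers and smoothness criteria in types $B$ and $D$, and for $\mathbb H^{cc}_W$ and $\mathbb H^{-c}_W$, follow. We do not determine the center for the other wreath products.

**1.3.** Section 2 treats wreath products, with relations modeled on those of the symplectic reflection algebras in [EG]. Section 3 computes the center in type $A$. It uses a signed version of the shift operator and intertwiners for Cherednik algebras (cf. [Gr, We]).

Section 4 proves the smoothness criterion. The coordinates and the codimension one arguments there are modeled on Coulomb branches [BFN, KN]. For Cherednik algebras the singular locus is controlled by a Poisson bracket [BGo]; here we use two explicit derivations instead. The idea of detecting singularities through central characters of Verma modules is due to Gordon [Go]. Section 5 deals with types $B$ and $D$, and the Appendix contains the proofs of three lemmas.

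## 2. The odd DaHa for wreath products

### 2.1. The definition of $\mathbb H_W$

Equip $L=\mathbb C\xi\oplus\mathbb C\eta$ with the symmetric form $(\xi,\xi)=(\eta,\eta)=0$, $(\xi,\eta)=1$. Let $\Gamma$ be a finite group acting on $L$ by isometries, not necessarily faithfully. Let $\Gamma'$ be a subgroup containing $[\Gamma,\Gamma]$. Let $W\subset\Gamma^n\rtimes S_n$ consist of the elements whose $n$ components have product in $\Gamma'$.

We write $v_i\in L^n$ and $\gamma_i\in\Gamma^n$ for $v\in L$ and $\gamma\in\Gamma$ placed in position $i$. The element
$$s_{ij}^\gamma=\gamma_j\gamma_i^{-1}s_{ij}=s_{ji}^{\gamma^{-1}}\in W$$
sends $v_i$ to $(\gamma v)_j$. Put $[a,b]_+=ab+ba$.

**Definition 2.1.** Let $u\in\mathbb C$, and let $\mathbf t=\sum_{\gamma\in\Gamma'}t_\gamma\gamma$ be central in $\mathbb C\Gamma$. The odd DaHa $\mathbb H_W$ is the quotient of $T(L^n)\rtimes W$ by the relations
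$$[v_i,w_j]_+=u\sum_{\gamma\in\Gamma}(\gamma v,w)\,s_{ij}^\gamma\qquad(i\ne j,\ v,w\in L),$$
$$[\eta_i,\xi_i]_+=\mathbf t_i+u\sum_{k\ne i}\sum_{\gamma\in\Gamma}s_{ik}^\gamma .$$
It is a superalgebra with $L^n$ odd and $W$ even.

The algebras of [KW] arise when $\Gamma$ acts trivially on $L$. One takes $\Gamma=1$ in type $A$, $\Gamma=\Gamma'=\mathbb Z_2$ in type $B$, and $\Gamma=\mathbb Z_2$, $\Gamma'=1$ in type $D$.

A cyclic group $\Gamma\subset SO(L)$ of order $m$, with $\Gamma'$ of index $p$, gives $W=G(m,p,n)$. If $-1\in\Gamma'$, the substitution $y_i=(-1)_i\eta_i$ leads to the relations of [BB], and we claim nothing new in that case.

### 2.2. The PBW property for $\mathbb H_W$

**Theorem 2.2.** *The elements $\xi^\alpha\eta^\beta g$, with $\alpha,\beta\in\mathbb Z_+^n$ and $g\in W$, form a basis of $\mathbb H_W$.*

For distinct $a,b\in\{\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n\}$, let $\kappa(a,b)\in\mathbb CW$ be the prescribed value of $[a,b]_+$. The next lemma is proved in the Appendix.

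**Lemma 2.3.** *The span of the relations is stable under conjugation by $W$. For distinct generators $a,b,c$ we have, in $T(L^n)\rtimes W$,*
$$[\kappa(a,b),c]+[\kappa(b,c),a]+[\kappa(c,a),b]=0 .$$

*Proof of Theorem 2.2.* Use the relations to order the generators and to move group elements to the right. The group $W$ permutes the generators up to scalars. The nontrivial overlap ambiguities are $gba$ and $cba$, with $g\in W$ and $c>b>a$. The two assertions of Lemma 2.3 resolve them, so the diamond lemma [Be] applies. ∎

### 2.3. Isomorphism of superalgebras

For the rest of this section, assume that $\gamma\xi=\zeta(\gamma)\xi$ and $\gamma\eta=\zeta(\gamma)^{-1}\eta$ for a character $\zeta$. The $\xi_i$ then generate a skew-polynomial algebra $\mathcal C[\xi]$, and so do the $\eta_i$.

Let $\mathcal C_{2n}$ be the Clifford superalgebra on anticommuting odd generators $c_i,e_i$ of square $1$. The group $W$ acts on it through $S_n$. Define $\mathbb H_W^{cc}$ to be generated by $\mathcal C_{2n}\rtimes\mathbb CW$, commuting even elements $x_i$, and commuting even elements $y_i$. Here $W$ acts on $x_i,y_i$ as it does on $\xi_i,\eta_i$. With $u'=\sqrt{-1}\,u/2$, the remaining relations are
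$$c_ix_j=(-1)^{\delta_{ij}}x_jc_i,\quad e_iy_j=(-1)^{\delta_{ij}}y_je_i,\quad c_iy_j=y_jc_i,\quad e_ix_j=x_je_i,$$
$$[y_i,x_j]=u'(1+c_ic_j)(1+e_je_i)\sum_\gamma\zeta(\gamma)^{-1}s_{ij}^\gamma\qquad(i\ne j),$$
$$[y_i,x_i]=c_ie_i\mathbf t_i-u'\sum_{k\ne i}(1+c_kc_i)(1+e_ke_i)\sum_\gamma s_{ik}^\gamma .$$

**Theorem 2.4.** *There is an isomorphism of superalgebras $\mathbb H_W^{cc}\cong\mathcal C_{2n}\otimes\mathbb H_W$. Moreover, $\mathbb H^{cc}_W\cong\mathbb C[x]\otimes\mathbb C[y]\otimes\mathcal C_{2n}\otimes\mathbb CW$ as a vector space.*

*Proof.* We use the substitution of [KW]. The involution $\omega_{ij}=\frac{\sqrt{-1}}2(c_i-c_j)(e_i-e_j)$ acts on $\mathcal C_{2n}$ by conjugation as $s_{ij}$ does. Hence $s_{ij}\mapsto\omega_{ij}$ defines a homomorphism $\omega:W\to S_n\to\mathcal C_{2n}^\times$. Fix $\mathcal C_{2n}$ and send
$$x_i\mapsto c_i\xi_i,\qquad y_i\mapsto e_i\eta_i,\qquad g\mapsto\omega(g)g .$$
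The last two relations are preserved because $[e_i\eta_i,c_j\xi_j]=c_je_i[\eta_i,\xi_j]_+$ and
$$c_je_i\omega_{ij}=\tfrac{\sqrt{-1}}2(1+c_ic_j)(1+e_je_i),\qquad c_ie_i\omega_{ik}=-\tfrac{\sqrt{-1}}2(1+c_kc_i)(1+e_ke_i).$$
The others are immediate. The subspaces $x^\alpha y^\beta\mathcal C_{2n}g$ span $\mathbb H_W^{cc}$, and each maps bijectively onto $\mathcal C_{2n}\xi^\alpha\eta^\beta g$. Theorem 2.2 now gives both claims. ∎

### 2.4. The Dunkl operators for $\mathbb H_W$

Assume that $t_\gamma=0$ whenever $\zeta(\gamma)=-1$. This is automatic if $\zeta$ has odd order. In a localization of $\mathcal C[\xi]\rtimes W$, put
$$\rho_i=\sum_{\zeta(\gamma)\ne-1}\frac{t_\gamma}{1+\zeta(\gamma)}\,\xi_i^{-1}\gamma_i+u\sum_{k\ne i}\sum_\gamma\frac{\xi_i-\zeta(\gamma)\xi_k}{\xi_i^2-\zeta(\gamma)^2\xi_k^2}\,s_{ik}^\gamma .$$

**Theorem 2.5.** *For homogeneous $f\in\mathcal C[\xi]$ we have*
$$\eta_if-(-1)^{|f|}f\eta_i=\rho_if-(-1)^{|f|}f\rho_i .$$
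*The algebras $\mathbb C[\xi_1^2,\dots,\xi_n^2]^W$ and $\mathbb C[\eta_1^2,\dots,\eta_n^2]^W$ are central, and $\mathbb H_W$ is finite over its even center.*

*Proof.* Both sides are odd derivations in $f$, so it suffices to take $f=\xi_j$. The anticommutator of $\xi_i^{-1}\gamma_i$ with $\xi_j$ is $\delta_{ij}(1+\zeta(\gamma))\gamma_i$. The anticommutator of the $(k,\gamma)$ term of the double sum with $\xi_j$ is $s_{ik}^\gamma$ for $j=i$, is $\zeta(\gamma)^{-1}s_{ik}^\gamma$ for $j=k$, and vanishes otherwise. This agrees with Definition 2.1.

An invariant polynomial in the $\xi_j^2$ commutes with $\rho_i$, and is therefore central. The same holds for the $\eta_j^2$ by symmetry. Finiteness follows from Theorem 2.2. ∎

In particular, let $M$ be a $W$-module on which the $\eta_i$ act by zero. On the induced module $\mathcal C[\xi]\otimes M$, the element $\eta_i$ acts as the Dunkl operator
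$$f\otimes m\mapsto\big(\rho_if-(-1)^{|f|}f\rho_i\big)(1\otimes m).$$

## 3. The even center in type $A$

In Sections 3 and 4 we take $\Gamma=1$. Thus $\mathbb H=\mathbb H_n(t,u)$ has the cross relations
$$[\eta_i,\xi_j]_+=us_{ij}\quad(i\ne j),\qquad[\eta_i,\xi_i]_+=t+u\sum_{k\ne i}s_{ik}.$$
Its center is denoted by $Z=Z_n(t,u)$. By Theorem 2.5, $Z$ contains the polynomial algebra
$$Z^\circ=\mathbb C[\xi_1^2,\dots,\xi_n^2]^{S_n}\otimes\mathbb C[\eta_1^2,\dots,\eta_n^2]^{S_n}.$$

We filter $\mathbb H$ by placing $\xi_i,\eta_i$ in degree $1$ and $S_n$ in degree $0$. We also grade it by *weight*, giving $\xi_i$, $S_n$, $\eta_i$ the weights $1,0,-1$. Let $*$ be the anti-involution which exchanges $\xi_i$ and $\eta_i$ and fixes each $s_i$.

### 3.1. The intertwining elements

Set
$$z_i=\frac t2-\xi_i\eta_i+u\sum_{k<i}s_{ki},\qquad a_i=z_i^2,\qquad\pi=s_1\cdots s_{n-1},\qquad\psi=\xi_1\pi .$$
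The $z_i$ are fixed by $*$. By [KW, Section 5.5], they commute and satisfy the degenerate affine Hecke relations
$$s_iz_i=z_{i+1}s_i-u,\qquad s_iz_j=z_js_i\quad(j\ne i,i+1).$$
The following identities are checked in the Appendix.

**Lemma 3.1.** *We have*
$$\psi\psi^*=\tfrac t2-z_1,\qquad\psi^*\psi=\tfrac t2+z_n,\qquad\psi z_i=z_{i+1}\psi\ \ (i<n),\qquad\psi z_n=-z_1\psi,$$
$$\psi s_i=s_{i+1}\psi\ \ (i<n-1),\qquad\psi^2s_{n-1}=-s_1\psi^2 .$$

Since $S_n$, $\psi$ and $\psi^*$ generate $\mathbb H$, the algebra $\Lambda=\mathbb C[a_1,\dots,a_n]^{S_n}$ is central. Likewise $\Omega=z_1\cdots z_n$ commutes with $S_n$ and anticommutes with all $\xi_i,\eta_i$.

The symbol of $z_i$ is $-\xi_i\eta_i$. Hence $\mathbb H$ is a free right module over $\mathbb C[z]=\mathbb C[z_1,\dots,z_n]$, with basis
$$\xi^\alpha\eta^\beta\sigma\qquad(\sigma\in S_n,\ \alpha_i\beta_i=0\text{ for all }i).\tag{3.1}$$
So $\mathbb H$ embeds in $\mathbb H_K=\mathbb H\otimes_\Lambda K$, where $K=\operatorname{Frac}\Lambda$. This algebra contains the field $\mathbb C(z)$, and $\psi$ and the $\xi_i$ are invertible in it. The usual intertwiners $\phi_i=s_i+u/(z_i-z_{i+1})$ satisfy the braid relations, and
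$$\phi_ig=g^{s_i}\phi_i\quad(g\in\mathbb C(z)),\qquad\phi_i^2=f(z_i-z_{i+1}),\quad\text{where }f(z)=1-u^2/z^2 .$$

Let $\widehat S_n=\mathbb Z^n\rtimes S_n$, and let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$. The length $\ell(x)$ is the least number of letters $s_i$ in a word for $x$ in $s_1,\dots,s_{n-1},(\varepsilon_1\pi)^{\pm1}$. Recall that $\ell(k\varepsilon_i)=|k|(n-1)$. For $x=\mu\sigma$ with $\mu\in\mathbb Z^n$ and $\sigma\in S_n$, put $[x]=\xi^\mu\sigma$. Then $[x][y]=\pm[xy]$.

**Lemma 3.2.** *There is an $\widehat S_n$-grading $\mathbb H_K=\bigoplus_x\phi_x\mathbb C(z)$ in which $\phi_i$ has degree $s_i$, $\psi$ has degree $\varepsilon_1\pi$, and*
$$\phi_x\in[x]+\sum_{\ell(y)<\ell(x)}[y]\,\mathbb C(z).\tag{3.2}$$
*Up to sign, $\phi_x$ is the product of the $\phi_i$ and $\psi^{\pm1}$ along any reduced word for $x$. Conjugation by $\phi_{\mu\sigma}$ sends $z_i$ to $(-1)^{\mu_{\sigma(i)}}z_{\sigma(i)}$.*

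*Proof.* With $p=\varepsilon_1\pi$, the group $\widehat S_n$ is presented by the Coxeter relations of $S_n$ together with $ps_i=s_{i+1}p$ for $i<n-1$ and $p^2s_{n-1}=s_1p^2$. By Lemma 3.1, $\psi\phi_i=\phi_{i+1}\psi$ and $\psi^2\phi_{n-1}=-\phi_1\psi^2$. Thus the $\phi_i$ and $\psi$ normalize $\mathbb C(z)$ and satisfy this presentation up to factors in $\mathbb C(z)^\times$.

The $\mathbb C(z)$-line spanned by the product along a word therefore depends only on the corresponding element of $\widehat S_n$. These lines span $\mathbb H_K$, because $\psi^*=\psi^{-1}(t/2-z_1)$.

Moving a function to the right across $s_i$ either keeps that letter or deletes it. This gives (3.2). The $[x]$ are independent over $\mathbb C(z)$ by (3.1), after left multiplication by a power of $\xi_1\cdots\xi_n$. So the sum is direct. The last assertion is checked on the generators. ∎

**Lemma 3.3.** *For each $l\ge0$ there is a derivation $\partial_l$ of $\mathbb H$ which kills $S_n$ and $\mathbb C[z]$, and satisfies*
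$$\partial_l\xi_1=\tfrac12a_1^l\xi_1,\qquad\partial_l\eta_1=-\tfrac12\eta_1a_1^l .$$

*Proof.* On the component of degree $\mu\sigma$, let $\partial_l$ be left multiplication by $\frac12\sum_i\mu_ia_i^l$. This is a derivation of $\mathbb H_K$, since $\phi_{\mu\sigma}a_i=a_{\sigma(i)}\phi_{\mu\sigma}$. It kills $\mathbb C(z)$ and the $\phi_i$, hence $S_n$. Finally, $\partial_l\psi=\frac12a_1^l\psi$ and $\partial_l\psi^*=-\frac12\psi^*a_1^l$. So $\partial_l$ preserves $\mathbb H$ and has the stated values. ∎

### 3.2. The generators of the center

**Theorem 3.4.** *For all $t,u$ we have*
$$\operatorname{gr}Z=\mathbb C[\xi_1^2,\dots,\xi_n^2,\eta_1^2,\dots,\eta_n^2]^{S_n}.$$
*The algebra $Z$ is even, and it is generated by $\Lambda$ and the elements*
$$\partial_l\Big(\sum_i\xi_i^{2k}\Big),\qquad\partial_l\Big(\sum_i\eta_i^{2k}\Big)\qquad(k\ge1,\ l\ge0).\tag{3.3}$$

*Proof.* Write $X_i,Y_i$ for the symbols of $\xi_i^2,\eta_i^2$. A central element of $\operatorname{gr}\mathbb H$ commutes with these, so it involves no nontrivial permutation. A monomial in an even number of anticommuting variables commutes with all of them only if every exponent is even. Hence $\operatorname{gr}Z\subset\mathbb C[X,Y]^{S_n}$.

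The symbol of $a_i$ is $-X_iY_i$. The derivation $\partial_l$ raises the filtration degree by $4l$, and on $\operatorname{gr}\mathbb H$ it induces
$$\xi_i\mapsto\tfrac12(-X_iY_i)^l\xi_i,\qquad\eta_i\mapsto-\tfrac12(-X_iY_i)^l\eta_i .$$
Derivations preserve the center, so the elements (3.3) are central. Up to nonzero scalars, their symbols and those of the $\sum_ia_i^l$ are all the sums $\sum_iX_i^bY_i^c$ with $b+c>0$. By Weyl's theorem, these sums generate $\mathbb C[X,Y]^{S_n}$. ∎

**Corollary 3.5.** *The center $Z$ is a normal Gorenstein domain of dimension $2n$, and $\mathbb H$ is prime of PI degree $2^nn!$. For a maximal ideal $\mathfrak m\subset Z$, the ring $Z_{\mathfrak m}$ is regular if and only if $\mathbb H_{\mathfrak m}$ is free over it.*

*Proof.* The properties of $Z$ lift from $\operatorname{gr}Z$. Similarly, $\mathbb H$ is prime and has finite global dimension, because this holds for $\operatorname{gr}\mathbb H$. The $Z^\circ$-modules $\mathbb H$ and $Z$ are free of ranks $(2^nn!)^2n!$ and $n!$, which gives the PI degree.

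In particular $\mathbb H$ is a maximal Cohen–Macaulay $Z$-module, so it is free at regular points. Conversely, if $\mathbb H_{\mathfrak m}$ is free, then $\mathbb H/\mathfrak m\mathbb H$ has finite projective dimension over $Z_{\mathfrak m}$. Hence $Z_{\mathfrak m}$ is regular. ∎

We record one more fact. If $b\in\Lambda$ is irreducible, then $Z/bZ\subset\mathbb H/b\mathbb H$ is torsion-free over $\Lambda/b\Lambda$. Consequently
$$\mathfrak q\cap\Lambda=b\Lambda\quad\text{for every prime }\mathfrak q\subset Z\text{ minimal over }bZ.\tag{3.4}$$

## 4. The smoothness of the center in type $A$

**Theorem 4.1.** *Let $n\ge2$. The following are equivalent:*

1. *$\operatorname{Spec}Z_n(t,u)$ is smooth;*
2. *$\mathbb H_n(t,u)$ is projective over its center;*
3. *$u\ne0$ and $t/u\notin\{0,\pm1,\dots,\pm(n-2)\}$.*

The first two conditions are equivalent by Corollary 3.5. If $u=0$, then $\operatorname{Spec}Z$ is the $n$th symmetric power of $\mathbb C^2$, which is singular. Otherwise we may rescale the $\eta_i$, and we may change the sign of $t$ by $\eta_i\mapsto-\eta_i$, $s_i\mapsto-s_i$. So throughout this section we assume
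$$u=1,\qquad\operatorname{Re}t\ge0 .$$

### 4.1. Coordinates on the center

Put $r_i^+=\phi_{2\varepsilon_i}$, $r_i^-=(r_i^+)^*$ and $N=\xi_1^2\cdots\xi_n^2$. Define
$$F(a)=\frac{t^2}4-a,\qquad P(a,b)=(a-b)^2-2(a+b)+1,$$
$$Q_{ij}=f(z_i-z_j)f(z_i+z_j)=\frac{P(a_i,a_j)}{(a_i-a_j)^2},\qquad\Pi_i=F(a_i)\prod_{j\ne i}Q_{ij}.$$
Let $\mathbb H_K^+$ be the subalgebra generated by $\mathbb C(z)$, the $\phi_i$ and $\psi$. It is graded, with degrees $x=\mu\sigma$ where $\mu\in\mathbb Z_+^n$. It is also the right $\mathbb C(z)$-span of the corresponding elements $[x]$.

**Lemma 4.2.** *The $r_i^\pm$ commute with each other and with $\mathbb C(z)$, and $r_i^+\in\mathbb H_K^+$. We have*
$$\sum_i\xi_i^2=\sum_ir_i^+,\qquad r_i^+r_i^-=\Pi_i,\qquad NN^*=\prod_iF(a_i),\qquad\prod_ir_i^+=\pm N\prod_{i<j}Q_{ij}.\tag{4.1}$$
*Moreover $Z\otimes_\Lambda K=R^{S_n}$, where $R$ is the Laurent polynomial ring in $r_1^+,\dots,r_n^+$ over $\mathbb C(a_1,\dots,a_n)$, and $S_n$ permutes the indices.*

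*Proof.* By Lemma 3.2, the centralizer of $\mathbb C(z)$ is the sum of the components with degrees in $2\mathbb Z^n$. The central element $\sum\xi_i^2\in\mathbb H_K^+$ has weight $2$, so only the degrees $2\varepsilon_i$ occur in it. These all have the same length. Hence (3.2) gives the first identity, and $r_i^+\in\mathbb H_K^+$.

Comparing components in the commutation relations with this element and with its image under $*$ gives
$$\phi_{\mu\sigma}r_i^\pm=r^\pm_{\sigma(i)}\phi_{\mu\sigma}.$$
This proves commutativity. Together with Lemma 3.2, it also describes $Z\otimes_\Lambda K$.

Next, $r_1^+=T^2$ with $T=\psi\phi_{n-1}\cdots\phi_1$, and
$$T^*T=(t/2+z_1)\prod_{j>1}f(z_1-z_j).$$
Since $T$ changes the sign of $z_1$, we get $r_1^-r_1^+=T^*(T^*T)T=\Pi_1$. The other indices follow by conjugation.

Finally, $N=\pm\psi^{2n}$, so Lemma 3.1 gives $NN^*$. By comparing degrees, $\prod r_i^+=cN$ for some $c\in\mathbb C(z)$. Multiplying this equation by its image under $*$ gives $c^2=\prod_{i<j}Q_{ij}^2$. ∎

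In particular, the elements
$$E_k^\pm=\sum_ia_i^kr_i^\pm=\pm\partial_kE_0^\pm\qquad(k\ge0)$$
belong to $Z$.

**Example 4.3.** Let $n=2$, $E=E_0^+$, $F_i=F(a_i)$ and $h=F_1+F_2$. By Theorem 3.4, $Z$ is generated by $E,E^*,N,N^*,h$, since their symbols generate $\operatorname{gr}Z$.

From $r_1^+=(\psi\phi_1)^2$, $r_2^+=(\phi_1\psi)^2$ and $\psi^4=-N$ we find $r_1^+r_2^+=Q_{12}N$. Hence $NE^*=F_2r_1^++F_1r_2^+$, and
$$(NE^*-F_1E)(NE^*-F_2E)=-P(a_1,a_2)N.$$
Here $F_1F_2=NN^*$ and $P(a_1,a_2)=(h+1)^2-4NN^*-t^2$. After division by $N$, the relation can be written as
$$(E^2-4N)(E^{*2}-4N^*)=(EE^*-2h-2)^2+4EE^*-4t^2 .$$
The three expressions in parentheses, together with $E$ and $E^*$, are coordinates on $\mathbb C^5$. The equation is irreducible and $\dim Z=4$. So $\operatorname{Spec}Z$ is the level set, at $4t^2$, of a nondegenerate quadratic form. This proves Theorem 4.1 for $n=2$.

### 4.2. Two derivations of the center

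Let $a$ be an indeterminate, and put
$$q(a)=P(a,a)=1-4a,\qquad\chi(a)=\prod_i(a-a_i),\qquad G(a)=F(a)\prod_i\frac{P(a,a_i)}{(a-a_i)^2}.$$
Define an $S_n$-equivariant derivation $D$ of $R$ by
$$D(a_i)=q(a_i)r_i^+,\qquad D(r_i^-)=q(a_i)\frac{\partial\Pi_i}{\partial a_i}-2\Pi_i,\tag{4.2}$$
and let $D^*=*\circ D\circ*$.

**Proposition 4.4.** *The derivations $D$ and $D^*$ preserve $Z$, and*
$$D\Big(\frac{D^*\chi(a)}{\chi(a)}\Big)+q(a)G(a)\in\Lambda[a].\tag{4.3}$$

*Proof.* The derivative of $P(a,a_i)$ at $a=a_i$ is $-2$. Therefore (4.2) gives
$$D(E_k^-)=\sum_i\operatorname{Res}_{a=a_i}a^kG(a).\tag{4.4}$$
This is the coefficient of $a^{-k-1}$ in the expansion of $G$ at infinity, and it lies in $\Lambda$. Since
$$\frac{D^*\chi(a)}{\chi(a)}=-\sum_{k\ge0}(E_k^--4E_{k+1}^-)\,a^{-k-1},$$
we obtain (4.3).

It remains to show that $D(Z)\subset Z$. Put $\Delta=\prod_{i<j}(a_i-a_j)^2$, an irreducible element of $\Lambda$. As $Z$ is normal, it suffices to show that $D$ preserves $Z[\Delta^{-1}]$, and that it preserves $Z_{\mathfrak q}$ for each height one prime $\mathfrak q$ containing $\Delta$.

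*(i) Away from $\Delta=0$.* Let $B=\mathbb C[a_1,\dots,a_n,\Delta^{-1}]$ and $A=R\cap\mathbb H[\Delta^{-1}]$. Since $Z[\Delta^{-1}]=A\cap R^{S_n}$, it is enough to show that $D(A)\subset A$.

The ring $\mathbb H[\Delta^{-1}]$ contains the $\phi_i$, so it is generated by homogeneous elements. Hence $A$ is graded and contains the $r_i^\pm$. By (3.1), $A=\bigcap A_{\mathfrak p}$, where $\mathfrak p$ runs over the height one primes of $B$.

The element $(r_i^+)^k=\phi_{2k\varepsilon_i}$ lies in $\mathbb H_K^+$. By (3.2), its coefficient at the basis element $\xi_i^{2k}$ of (3.1) is $1$. From this, and by applying $*$, we see that
$$\text{the component of $A$ in degree $\pm2k\varepsilon_i$ is }(r_i^\pm)^kB\qquad(k\ge0).\tag{4.5}$$

A prime $\mathfrak p$ contains at most one of the irreducible polynomials $F(a_i)$ and $P(a_i,a_j)$, $i<j$. There are two cases.

- Suppose $\mathfrak p$ contains no $P(a_i,a_j)$. Then all but at most one of the $r_k^+$ are units of $A_{\mathfrak p}$. By (4.5), $A_{\mathfrak p}$ is generated by $B_{\mathfrak p}$ and the $r_k^\pm$.
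- Suppose $\mathfrak p=(P(a_i,a_j))$. By (4.1), the elements $N$, $r_i^+r_j^+/Q_{ij}$ and $r_k^+$ ($k\ne i,j$) are units of $A_{\mathfrak p}$. By (4.5), $A_{\mathfrak p}$ is generated by $B_{\mathfrak p}$, all the $r_k^\pm$, and $N^{\pm1}$.

Applying $D$ to the second and fourth identities of (4.1) gives
$$D(r_i^+)=2(r_i^+)^2+\sum_{j\ne i}q(a_j)\frac{\partial Q_{ij}}{\partial a_j}\cdot\frac{r_i^+r_j^+}{Q_{ij}},\qquad D(N)=2NE_0^+ .$$
Together with (4.2), these formulas show that $D$ preserves $A_{\mathfrak p}$ in both cases.

*(ii) Along $\Delta=0$.* Let $C=\Lambda[E_0^-,\dots,E_{n-1}^-]$. By Lemma 4.2 and the Vandermonde determinant, $C$ is a polynomial ring over $\Lambda$ with the same fraction field as $Z$. It contains every $E_k^-$, since $\chi(a_i)=0$. By (4.2) and (4.4), $D(C)\subset Z$. So it suffices to prove that $Z_{\mathfrak q}=C_{(\Delta)}$.

The derivations $\partial_l$ kill $\Delta$, so they preserve its minimal prime $\mathfrak q$ [Se]. On $C$ they act by
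$$\partial_l=-\sum_{k=0}^{n-1}E^-_{k+l}\frac{\partial}{\partial E_k^-}.$$
By (4.1),
$$N\det(E^-_{k+l})_{0\le k,l<n}=N\Delta\prod_ir_i^-=\pm\prod_iF(a_i)\prod_{i<j}P(a_i,a_j).$$
The right side is not divisible by $\Delta$, so it is not in $\mathfrak q$, by (3.4). By Cramer's rule, the prime $\mathfrak q\cap C$ is stable under every $\partial/\partial E_k^-$. It is therefore generated by its intersection with $\Lambda$, that is, by $\Delta$.

Thus $Z_{\mathfrak q}$ dominates the valuation ring $C_{(\Delta)}$ inside the same fraction field, and the two rings coincide. ∎

### 4.3. The simple modules of maximal dimension

For a point $\mathfrak m\in\operatorname{Spec}Z$, specialize $\chi$ at $\mathfrak m$. Let $d(c)$ be the order of vanishing of $\chi(z^2)$ at $z=c$. Then $d(-c)=d(c)$, $\sum_cd(c)=2n$, and $d(0)$ is even. Consider the condition
$$d(0)=0,\ \text{ and either }\ d(\tfrac t2)=0\ \text{ or }\ \big(d(\tfrac t2),d(\tfrac t2+1),d(\tfrac t2+2)\big)=(1,0,0).\tag{4.6}$$

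**Proposition 4.5.** *If (4.6) holds at $\mathfrak m$, then $\mathbb H_{\mathfrak m}$ is Azumaya. In particular, $\mathfrak m$ is a smooth point.*

The proof uses two known results. First, let a prime affine algebra be finite over its center. Then a simple module has dimension at most the PI degree, with equality exactly when the algebra is Azumaya at its central character [BGl, Proposition 3.1].

Second, let $M$ be a finite-dimensional module over the degenerate affine Hecke algebra. For a word $\mathbf i\in\mathbb C^n$, let $\tau(\mathbf i)$ be the dimension of the generalized eigenspace of $(z_1,\dots,z_n)$ with eigenvalues $\mathbf i$. Then $\tau$ satisfies the Serre relations
$$\begin{aligned}\tau(\cdots ij\cdots)&=\tau(\cdots ji\cdots)&&(i-j\ne\pm1),\\ \tau(\cdots iij\cdots)+\tau(\cdots jii\cdots)&=2\tau(\cdots iji\cdots)&&(i-j=\pm1).\end{aligned}\tag{4.7}$$
Moreover, if $\mathbf i$ consists of constant blocks of lengths $d_1,\dots,d_k$, then $\tau(\mathbf i)$ is divisible by $d_1!\cdots d_k!$, by Kato's irreducibility theorem. See [GV] and [Kl, Chapters 4–6].

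Define the signed rotation of words by
$$\operatorname{rot}(i_1,\dots,i_k)=(-i_k,i_1,\dots,i_{k-1}).$$
The proof of the next lemma is in the Appendix.

**Lemma 4.6.** *Let $I=-I$ be a finite subset of $\mathbb C\setminus\{0\}$. Let $\tau$ be a finitely supported function on words in $I$ which satisfies (4.7) and is invariant under $\operatorname{rot}$. Then $\tau$ is invariant under all permutations and sign changes of the letters.*

*Proof of Proposition 4.5.* Let $M$ be a simple module with central character $\mathfrak m$, and let $\tau$ be as above. It is supported on one orbit $\mathcal O$ of the group of signed permutations. Since $d(0)=0$,
$$|\mathcal O|=2^nn!\Big/\prod_{c\in\mathbb C/\pm}d(c)!\,.$$
By Lemma 3.1, $\psi$ maps the generalized eigenspace for $\mathbf i$ to the one for $\operatorname{rot}\mathbf i$. It does so bijectively unless $i_n=-t/2$. Thus
$$\tau(\operatorname{rot}\mathbf i)=\tau(\mathbf i)\qquad\text{if }i_n\ne-t/2 .\tag{4.8}$$

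We claim that $\tau$ is constant on $\mathcal O$. If $d(t/2)=0$, this follows from Lemma 4.6 with $I=\operatorname{supp}d$.

Otherwise put $\omega=-t/2-1$ and $I=\operatorname{supp}d\cup\{\pm\omega\}$. By (4.6) and $\operatorname{Re}t\ge0$, the letter $\omega$ is nonzero and lies outside $\operatorname{supp}d$. The only element of $I$ differing from it by $\pm1$ is $-t/2$. For words $\mathbf j,\mathbf k$ in $\operatorname{supp}d$, define
$$\tilde\tau(\mathbf j,\omega,\mathbf k)=\tau(-\mathbf k,\mathbf j),\qquad\tilde\tau(\mathbf j,-\omega,\mathbf k)=\tau(\mathbf k,-\mathbf j),$$
and let $\tilde\tau$ vanish on all other words. It is invariant under $\operatorname{rot}$ by construction. It also satisfies (4.7):

- Relations in which neither $i$ nor $j$ is $\pm\omega$ are inherited from $\tau$.
- The commutation relations involving $\pm\omega$ follow from (4.8).
- In a cubic relation involving $\pm\omega$, each word has two letters from $\{\pm\omega\}$ or two from $\{\pm t/2\}$. All terms vanish, because $d(t/2)=1$.

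Lemma 4.6 applied to $\tilde\tau$ proves the claim.

Evaluating $\tau$ on a word made of constant blocks of lengths $d(c)$ shows that its value on $\mathcal O$ is at least $\prod_{c\in\mathbb C/\pm}d(c)!$. Hence $\dim M\ge2^nn!$, and $\mathbb H_{\mathfrak m}$ is Azumaya. Smoothness follows from Corollary 3.5. ∎

### 4.4. Proof of Theorem 4.1

*Condition 3 implies smoothness.* By Example 4.3 we may assume $n\ge3$. Suppose that $S$ is an irreducible component of the singular locus. We shall find a point of $S$ satisfying (4.6), contradicting Proposition 4.5.

The prime ideal of $S$ is stable under every derivation of $Z$ [Se]. So $D$ and $D^*$ act on $\mathbb C[S]$. In $\mathbb C[S][a]$, factor $\chi=\chi_0\chi_1$, where $\chi_0\in\mathbb C[a]$ is monic and $\chi_1$ has no root in $\mathbb C$. Since $D^*\chi_0=0$, formula (4.3) shows that $\chi_1^2qG\in\mathbb C[S][a]$.

Let $\Sigma=\mathbb Z\cup(t/2+\mathbb Z)$. This set is countable, so there is a point $\mathfrak m\in S$ at which $\chi_1(c^2)\ne0$ for all $c\in\Sigma$. At this point the function
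$$q(z^2)G(z^2)=(1-4z^2)\Big(\frac{t^2}4-z^2\Big)\frac{\chi((z+1)^2)\,\chi((z-1)^2)}{\chi(z^2)^2}$$
has no pole in $\Sigma$.

Let $\nu(c)$ be the order of vanishing of $(1-4z^2)(t^2-4z^2)$ at $c$, and put $\delta(c)=d(c+1)-d(c)$. The absence of poles says that
$$\delta(c)\ge\delta(c-1)-\nu(c)\qquad(c\in\Sigma).\tag{4.9}$$
If $d$ is not identically zero on a coset of $\mathbb Z$ in $\Sigma$, then $\delta$ takes a positive value there and later a negative one. The sum of $\nu$ over that coset is then at least $2$. Hence $d$ vanishes on $\Sigma$ if $t\notin\mathbb Z$, and (4.6) holds. For the same reason, $d$ vanishes on $\mathbb Z$ if $t$ is odd.

Now let $t$ be an integer, so that $t\ge n-1\ge2$. We work on the coset $t/2+\mathbb Z$ and put $k=d(t/2)$. Note that $\nu(t/2)=1$, and that $\nu(c)=0$ for every other $c>1/2$.

For $c\ge t/2$ the function $\delta$ is nondecreasing and eventually zero. So $\delta\le0$ there, and $\delta(t/2)\le-1$ if $k>0$. It follows that $\delta(t/2-1)\le0$: this is (4.9) if $k>0$, and is trivial if $k=0$. By (4.9) again, $\delta(c)\le0$ for all $c\ge0$. Thus $d\ge k$ at the $t+1$ points of the coset in $[-t/2,t/2]$.

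If $k\ge2$, then $2n\ge2(t+1)\ge2n$. So $d$ equals $2$ at these points and vanishes elsewhere, which violates (4.9) at $t/2$. Hence $k\le1$. If $k=1$, then $d(t/2+1)=d(t/2+2)=0$.

It remains to check that $d(0)=0$ when $t$ is even. Here (4.9) gives $\delta(0)\ge\delta(-1)=-\delta(0)$. Therefore
$$0\le\delta(0)\le\dots\le\delta(t/2-1)\le0,$$
and $d(0)=k\le1$. As $d(0)$ is even, it is zero. So (4.6) holds in all cases.

*Smoothness implies condition 3.* Let $k\in\{0,\dots,n-2\}$, and suppose that $Z_n(k,1)$ is regular.

Regard $t$ as an indeterminate of filtration degree $0$. Let $\mathbf Z$ be the center of the resulting $\mathbb C[t]$-algebra. The proof of Theorem 3.4 applies over $\mathbb C[t]$, with the same generators. So $\operatorname{Spec}\mathbf Z\to\mathbb A^1$ is flat, with fibers $\operatorname{Spec}Z_n(t,1)$. It is therefore smooth along the fiber $t=k$.

The weight grading defines a $\mathbb C^\times$-action on this family. The fixed subscheme of a torus acting on a smooth family is smooth over the base [CGP, Proposition A.8.10]. Here the fixed subscheme has finite fibers, because $Z$ is finite over $Z^\circ$. It is therefore étale over $\mathbb A^1$ at its points with $t=k$. Two sections of it which agree at $t=k$ must then coincide.

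Let $\lambda$ be a partition of $n$, with Specht module $S^\lambda$. Consider the induced module $\mathcal C[\xi]\otimes S^\lambda[t]$ of Section 2.4. Central elements of negative weight annihilate it. Hence $\mathbf Z$ acts on its quotient $S^\lambda[t]$ by the part of positive weight, and it does so by scalars.

This gives a homomorphism $\theta_\lambda:\mathbf Z\to\mathbb C[t]$ which kills all elements of nonzero weight. In other words, $\theta_\lambda$ is a section of the fixed subscheme. The Jucys–Murphy elements act on $S^\lambda$ through the contents $c(\square)$, so
$$\theta_\lambda(\chi(a))=\prod_{\square\in\lambda}\big(a-(t/2+c(\square))^2\big).$$

Take $\lambda=(1^n)$ and $\mu=(n-k,1^k)$. At $t=k$, the numbers $t/2+c(\square)$ for $\mu$ are the negatives of those for $\lambda$. The generators (3.3) have nonzero weight, so $\theta_\lambda$ and $\theta_\mu$ agree at $t=k$.

On the other hand, the coefficient of $t$ in $\theta_\lambda(\sum a_i)$ is the sum of the contents of $\lambda$. This sum differs for $\lambda$ and $\mu$, since $n-k\ge2$. So $\theta_\lambda\ne\theta_\mu$, a contradiction. ∎

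### 4.5. The Azumaya locus

**Corollary 4.7.** *Under the conditions of Theorem 4.1, the Azumaya locus of $\mathbb H$ is $\{\Omega^2\ne0\}$. Thus a simple module has dimension $2^nn!$ exactly when $z_1\cdots z_n$ acts nontrivially on it. Such modules are parametrized by the points of this open set.*

*Proof.* Since $\mathbb H$ is projective over $Z$, the non-Azumaya locus is the zero set of the determinant of $\mathbb H\otimes_Z\mathbb H^{\rm op}\to\operatorname{End}_Z\mathbb H$. So it has pure codimension one. By Proposition 4.5, it lies in $\{\Omega^2=0\}\cup\{\chi(t^2/4)=0\}$.

By (3.4), each component of the second set dominates the corresponding hypersurface of $\operatorname{Spec}\Lambda$. Since $t\ne0$, each such component contains points satisfying (4.6). Hence $\mathbb H$ is Azumaya wherever $\Omega^2\neq0$.

Conversely, suppose that $\Omega y$ is central. Then $y$ commutes with $S_n$ and anticommutes with all $\xi_i,\eta_i$. As in the proof of Theorem 3.4, its symbol involves only monomials with all exponents odd. That theorem and induction on the degree give $y\in\Omega Z$. So $Z\cap\Omega\mathbb H=\Omega^2Z$.

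If $\mathbb H_{\mathfrak m}$ is Azumaya, then its ideal $\Omega\mathbb H_{\mathfrak m}$ is generated by central elements. Hence $\Omega\in\Omega^2\mathbb H_{\mathfrak m}$, and $\Omega$ is a unit at $\mathfrak m$. ∎

## 5. The even center in types $B$ and $D$

Let $\Gamma=\{1,\gamma\}$ act trivially on $L$. Take $\mathbf t=t+v\gamma$ in type $B$ and $\mathbf t=t$ in type $D$, as in [KW]. Put $Z_0=\mathbb C$, and note that $Z_1=\mathbb C[\xi_1^2,\eta_1^2]$.

**Theorem 5.1.** *Let $n\ge2$ and $\mathcal E=\{2ku:k\in\mathbb Z,\ |k|\le n-2\}$.*

1. *In type $B_n$, the center of $\mathbb H_W$ is*
$$\prod_{k=0}^nZ_k(t+v,2u)\otimes Z_{n-k}(t-v,2u).$$
*It is smooth if and only if $u\ne0$ and neither $t+v$ nor $t-v$ lies in $\mathcal E$.*

2. *In type $D_n$, the center of $\mathbb H_W$ is*
$$\prod_{0\le k<n/2}Z_k(t,2u)\otimes Z_{n-k}(t,2u),$$
*with an additional factor $\big(Z_{n/2}(t,2u)^{\otimes2}\big)^{S_2}$ when $n$ is even. It is smooth if and only if $n$ is odd, $u\ne0$ and $t\notin\mathcal E$.*

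*Proof.* The subgroup of sign changes in $W$ commutes with all $\xi_i,\eta_i$. Its primitive idempotents $1_\epsilon$ are indexed by $\epsilon\in\{\pm1\}^n$, taken up to an overall sign in type $D$. They are permuted by $S_n$. Hence $\mathbb H_W$ is a product of matrix algebras over the rings $1_\epsilon\mathbb H_W1_\epsilon$, one for each orbit.

Let $\epsilon$ have $k$ entries equal to $1$. We have
$$(s_{ij}+s_{ij}^\gamma)1_\epsilon=(1+\epsilon_i\epsilon_j)s_{ij}1_\epsilon.$$
By Theorem 2.2, the ring $1_\epsilon\mathbb H_W1_\epsilon$ is therefore the super tensor product
$$\mathbb H_k(t+v,2u)\otimes\mathbb H_{n-k}(t-v,2u),$$
where $v=0$ in type $D$. In type $D$ with $k=n/2$, it is further extended by the involution exchanging the factors.

In each case the asserted algebra is central. By Theorem 3.4, its associated graded algebra is the whole center of the associated graded ring. This identifies the centers.

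The smoothness criteria follow from Theorem 4.1. For even $n$ in type $D$, we also use that the symmetric square of a variety of dimension at least $2$ is singular. ∎

**Remark 5.2.** By [KW, Theorems 4.2 and 5.4], each of $\mathbb H^{cc}_W$ and $\mathbb H_W^{-c}$ is the super tensor product of a Clifford algebra with $\mathbb H_W$, after an explicit rescaling of the parameters. An even element of such a product which commutes with the Clifford generators lies in $\mathbb H_W$. So Theorems 3.4, 4.1 and 5.1 determine the even centers of all three algebras and decide their smoothness.

## A. Appendix: proofs of three lemmas

### A.1. Proof of Lemma 2.3

Invariance under $S_n$ is clear. For $\alpha\in\Gamma$ we have $\alpha_is_{ij}^\gamma\alpha_i^{-1}=s_{ij}^{\gamma\alpha^{-1}}$. So conjugation by $\alpha_i$ carries the relation for $(v_i,w_j)$ to the one for $((\alpha v)_i,w_j)$. Both sides of the second relation of Definition 2.1 are fixed by $\Gamma^n$.

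If $a,b,c$ have three different indices, each commutator in the lemma vanishes. Otherwise the generators are $\xi_i,\eta_i,w_j$ with $j\ne i$. Then
$$[\kappa(\xi_i,\eta_i),w_j]=u\sum_\gamma\big((\gamma^{-1}w)_i-w_j\big)s_{ij}^\gamma .$$
The other two commutators add up to
$$u\sum_\gamma\Big((\gamma\eta,w)\big((\gamma\xi)_j-\xi_i\big)+(\gamma\xi,w)\big((\gamma\eta)_j-\eta_i\big)\Big)s_{ij}^\gamma .$$
The two expressions cancel, since $(\gamma\eta,w)\gamma\xi+(\gamma\xi,w)\gamma\eta=w$. ∎

### A.2. Proof of Lemma 3.1

We have $\psi\psi^*=\xi_1\eta_1$ and $\psi^*\psi=\eta_n\xi_n$, which gives the first two identities. Computing $\psi\psi^*\psi$ in two ways gives $\psi z_n=-z_1\psi$.

For $j>1$,
$$[z_j,\xi_1]=-u\xi_js_{1j}+u(\xi_j-\xi_1)s_{1j}=-u\xi_1s_{1j}.$$
Since $\pi z_{j-1}\pi^{-1}=z_j-us_{1j}$, it follows that $z_j\psi=\psi z_{j-1}$.

For $i<n-1$ we have $\pi s_i=s_{i+1}\pi$, and $s_{i+1}$ fixes $\xi_1$. So $\psi s_i=s_{i+1}\psi$.

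The last identity follows from $\psi^2=\xi_1\xi_2\pi^2$, $\pi^2s_{n-1}=s_1\pi^2$ and $s_1\xi_1\xi_2=-\xi_1\xi_2s_1$. ∎

### A.3. Proof of Lemma 4.6

Let $\mathfrak n$ be the Lie algebra on generators $\mathsf e_i$, $i\in I$, with the Serre relations of the graph joining $i$ to $i\pm1$. It is a direct sum of algebras of strictly upper triangular matrices, one for each connected component of $I$. Let $\vartheta$ be its involution $\mathsf e_i\mapsto\mathsf e_{-i}$.

By (4.7), $\tau$ is a linear functional on $U(\mathfrak n)$ which vanishes in high degrees. Invariance under $\operatorname{rot}$ means that $\tau(xy)=\tau(\vartheta(y)x)$. So $\tau$ defines a polynomial function on the unipotent group $\mathcal N=\exp\mathfrak n$, and this function is invariant under the action $g\mapsto\vartheta(h)^{-1}gh$.

Let $\operatorname{pr}:\mathcal N\to\mathbb C^{I/\pm}$ be the homomorphism whose differential sends $\mathsf e_i$ and $\mathsf e_{-i}$ to the same basis vector. Its fibers are affine spaces of codimension $|I|/2$, and they are stable under the action. We claim that a general fiber is a single orbit.

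Such a fiber contains $g=\exp\mathsf e$, where $\mathsf e=\sum b_i\mathsf e_i$ and $b_i=b_{-i}\ne0$. The stabilizer of $g$ has Lie algebra $\{y:\operatorname{Ad}_gy=\vartheta y\}$. The operator $\operatorname{Ad}_g$ is unipotent and commutes with $\vartheta$. So this Lie algebra is the $\vartheta$-fixed part of the centralizer of $\mathsf e$.

On a component with $k$ vertices, $\mathsf e$ is regular nilpotent. Its centralizer in that summand has as a basis the matrix powers $\mathsf e,\dots,\mathsf e^k$. Two components exchanged by $\vartheta$ thus contribute $k$ to the dimension of the stabilizer.

A component stable under $\vartheta$ has $k$ even, because $0\notin I$. On it, $\vartheta$ has the form $y\mapsto-Jy^{\mathsf T}J^{-1}$, so $\vartheta(\mathsf e^j)=(-1)^{j-1}\mathsf e^j$. Such a component contributes $k/2$.

The stabilizer therefore has dimension $|I|/2$, and the orbit is open in its fiber. Orbits of a unipotent group on an affine variety are closed, so the claim follows.

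Hence $\tau(g)$ is a polynomial function of $\operatorname{pr}(g)$. In particular,
$$\tau\big(\exp(x_1\mathsf e_{i_1})\cdots\exp(x_k\mathsf e_{i_k})\big)$$
is unchanged when the factors are reordered or some $i_j$ is replaced by $-i_j$. The coefficient of $x_1\cdots x_k$ in this expression is $\tau(i_1,\dots,i_k)$, and the lemma follows. ∎
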